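\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cayley}{\mathrm{Cayley}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Sharp bounds for $k$-free-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Z=(z_1,\dots,z_k)$, $k\ge2$, be a generating tuple of an infinite group $G$. For a finite nonempty set $A\subset G$, let $e(A)$ be the number of edges of $\Cayley(G,Z)$ with both ends in $A$. The edge Cheeger constant of this graph is
$$h(G,Z)=\inf_A\frac{2k\,\#A-2e(A)}{\#A}.$$
Large connected sets $A$ show that $h(G,Z)\le 2k-2$, which is the value for a basis of the free group $F_k$.

Following Olshanskii and Sapir \cite{OS}, we say that $G$ is {\em $k$-free-like} if it has generating $k$-tuples $Z_n$ for which the girth of $\Cayley(G,Z_n)$ tends to infinity and $\inf_n h(G,Z_n)>0$. (The vertex Cheeger constant used in \cite{OS} lies between $h/(2k-1)$ and $h$, so it gives the same notion.) If one can also achieve $h(G,Z_n)\to 2k-2$, we say that $G$ is {\em sharply $k$-free-like}.

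In answer to a question of Benjamini, \cite[Theorem 2]{OS} states that an $m$-generated non-elementary hyperbolic group is $k$-free-like for $k\ge m+1$, and for $k\ge m$ if it is torsion-free. This refined a result of Akhmedov \cite{Akh}. Later Hull and Osin \cite{HO} showed that finitely generated acylindrically hyperbolic groups have Cayley graphs of unbounded girth. Amrutam, Banerjee, Gulbrandsen and Mishra \cite{ABGM} obtained unbounded girth with $m+1$ generators when the finite radical is trivial, and with $m+2$ generators for several other classes of groups. They asked when these bounds can be lowered to $m$.

We prove four theorems. Theorem \ref{t1} gives the best possible Cheeger constant and needs neither properness nor acylindricity. Theorem \ref{t2} is an exact criterion for hyperbolic groups, valid for every $k$ and in the presence of torsion. Theorem \ref{t3}, which takes most of the work, shows that the bound $m+1$ is optimal for every $m$, even for torsion-free acylindrically hyperbolic groups. Theorem \ref{t4} extends \cite[Theorem 3]{OS} from $k\ge3$ to all $k\ge 2$. We call an isometric action on a geodesic hyperbolic space {\em non-elementary} if some two loxodromic elements have no common fixed point at infinity.

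\begin{theorem}\label{t1}
Suppose that $G=\langle a_1,\dots,a_m\rangle$ has a non-elementary action on a hyperbolic space. Then $G$ is sharply $k$-free-like for every $k\ge m+1$. If $m\ge3$ and $a_1$ is loxodromic, this also holds for $k=m$.
\end{theorem}

\begin{theorem}\label{t2}
For a non-elementary hyperbolic group $H$ and $k\ge2$, the following are equivalent:

(a) $H$ is sharply $k$-free-like;

(b) $H$ is $k$-free-like;

(c) $H$ has a generating tuple $(a_1,\dots,a_k)$ such that $a_1$ (if $k\ge3$) or $[a_1,a_2]$ (if $k=2$) has infinite order.

\noindent If $H$ is $k$-generated, these conditions hold when $H$ is torsion-free, and also when $k\ge4$ and $H$ does not have property (T).
\end{theorem}

\begin{theorem}\label{t3}
For all $m\ge2$ and $\lambda>0$ there is a nontrivial $r\in F_m$ with the following properties. The set $R$ of all cyclically reduced words of the form $\varphi(r)^{\pm1}$, $\varphi\in\Aut(F_m)$, satisfies $C'(\lambda)$. Every generating $m$-tuple of $G=F_m/\langle\!\langle R\rangle\!\rangle$ is the image of a basis of $F_m$. The group $G$ is torsion-free and acylindrically hyperbolic, and it is $k$-free-like if and only if $k\ge m+1$.
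\end{theorem}

\begin{theorem}\label{t4}
For every prime $p$, some $2$-generated $p$-group is $k$-free-like for all $k\ge2$.
\end{theorem}

The groups of Theorem \ref{t3} are not finitely presented. Among hyperbolic groups, the bound $m+1$ is attained for $m=2$ (Remark \ref{r1}). We have not decided whether it is attained by a hyperbolic group for some $m\ge3$.

In the terminology of \cite{OS}, the word $r$ of Theorem \ref{t3} is an {\em $m$-almost identity} of $G$: it vanishes on every generating $m$-tuple. Acylindrically hyperbolic quotients of $F_m$ by nontrivial characteristic subgroups were constructed by Coulon and Fournier-Facio \cite{CF}. In such a quotient a relator vanishes on one Nielsen class of tuples, whereas we have to control all classes. Kapovich \cite{Ka} proved that each automorphic image of a generic finite set of words satisfies $C'(\lambda)$. In Theorem \ref{t3} the union of all the images satisfies it.

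The optimal Cheeger constant has probabilistic consequences. The critical probability $p_c$ of bond percolation on $\Cayley(G,Z)$ and the spectral radius $\varrho$ of the simple random walk satisfy
$$\frac1{2k-1}\le p_c\le\frac1{1+h},\qquad \frac{\sqrt{2k-1}}k\le\varrho\le\sqrt{1-(h/2k)^2}$$
(see \cite{BS} and \cite[Chapter 6]{LP}). So in a sharply $k$-free-like group both numbers tend to their values for $F_k$. For $p_c$ this holds in every $k$-free-like group, by Benjamini, Nachmias and Peres \cite{BNP}. For related norm estimates in acylindrically hyperbolic groups, see Ozawa \cite{Oz}.

Theorems \ref{t1} and \ref{t2} rest on the following ping-pong lemma. Generating tuples of the kind used in it appear in \cite{Akh,OS,Na,ABGM}.

\begin{lemma}\label{pp}
Let $G=\langle g,a_1,\dots,a_{k-1}\rangle$ act on a set $B$. Let $V\subset B$ be nonempty, and suppose that $g^s(B\setminus V)\subset V$ whenever $|s|\ge N$. Suppose that for every $i$ there are sets $W_i^+,W_i^-\subset B\setminus V$ such that
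$$a_i^{\pm1}V\subset W_i^\pm\quad\text{and}\quad a_i^{\mp1}g^sW_i^\pm\subset W_i^\mp\quad\text{for all } s\ne0 .$$
Then $G$ is sharply $k$-free-like.
\end{lemma}

\proof Both $V$ and $B\setminus V$ are nonempty, so $g$ has infinite order. For $n\ge N$ consider the generating tuple $Z_n=(g,y_1,\dots,y_{k-1})$, where $y_i=g^{2in}a_ig^{2in}$. We claim that a nonempty reduced word $w$ in $Z_n$ with no subword $g^{\pm n}$ is nontrivial in $G$.

We may assume that $w$ involves some $y_i$. After conjugation by a large power of $g$, it equals
$$g^{s_t}a_{i_t}^{\epsilon_t}\cdots g^{s_1}a_{i_1}^{\epsilon_1}g^{s_0},\qquad \epsilon_j=\pm1,\quad |s_0|,|s_t|\ge N.$$
For $0<j<t$ we have $s_j=2n(\epsilon_ji_j+\epsilon_{j+1}i_{j+1})+s$ with $|s|<n$. Since $w$ is reduced, either $|s_j|>n$, or else $i_{j+1}=i_j$, $\epsilon_{j+1}=-\epsilon_j$ and $s_j\ne0$. By induction on $j$, the suffix starting with $a_{i_j}^{\epsilon_j}$ maps $B\setminus V$ into $W_{i_j}^{\epsilon_j}$. Hence the whole product maps $B\setminus V$ into $V$, which proves the claim.

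Thus every simple cycle of $\Cayley(G,Z_n)$ contains $n$ consecutive $g$-edges, and the girth is at least $n$. Colour the $g$-edges along each left coset of $\langle g\rangle$ periodically with $n$ colours. Removing any one colour leaves a forest. A finite set $A$ spans at most $\#A$ $g$-edges, so it spans at most $\#A/n$ edges of some colour. Therefore $e(A)\le(1+1/n)\#A$ and $h(G,Z_n)\ge2k-2-2/n$. \endproof

\proof[Proof of Theorem \ref{t1}.] Let $B$ be the boundary of the space. We use these standard facts \cite{Gr}. The space $B$ is Hausdorff. A loxodromic element $f$ fixes exactly two points $f^\pm\in B$, and for any neighbourhoods $O^\pm$ of them $f^n(B\setminus O^-)\subset O^+$ for all large $n$. A subgroup containing $f$ is non-elementary if and only if it lies in none of the stabilizers $S_+,S_-,S_0$ of $f^+$, $f^-$ and $\{f^+,f^-\}$.

First we find a generating tuple $(a_1,\dots,a_{k-1},b)$ for which the subgroup $L=\langle a_1,\dots,a_{k-1}\rangle$ is non-elementary. If $k>m$, we add trivial generators. Let $k=m\ge3$, and let $f=a_1$ be loxodromic. Any two of $S_+,S_-,S_0$ intersect in $D=S_+\cap S_-$. Suppose that all the generators lie in $S_+\cup S_-\cup S_0$. Then, up to exchanging the signs, there are $a_i\in S_+\setminus D$ and $a_j\in S\setminus D$, where $S$ is $S_-$ or $S_0$. The product $a_ia_j$ is in neither $S_+$ nor $S$. It is not in the third stabilizer either: $a_ia_jf^-=a_if^-\notin\{f^+,f^-\}$ if $S=S_-$, and $a_ia_jf^-=f^+$ if $S=S_0$. So after at most one Nielsen move and a renumbering, $a_2$ lies outside the three stabilizers. Then $\langle a_1,a_2\rangle$ is non-elementary, and we take $b=a_k$.

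Now let $f\in L$ be loxodromic. Some generator of $L$, say $a_j$, moves $f^+$. Replace each $a_i$ that fixes $f^+$ by $a_ja_i$. Then $f^+$ has an open neighbourhood $V$ with $a_iV\cap V=\emptyset$ for all $i<k$. Some loxodromic element of $L$ does not fix $f^-$. Conjugating it by a large power of $f$, we get a loxodromic $t\in L$ with $t^\pm\in V$. After multiplying $b$ on the left by an element of $L$, we have $bt^+\ne t^-$.

Choose disjoint neighbourhoods $O^\pm\subset V$ of $t^\pm$ with $bO^+\cap O^-=\emptyset$. For large $n$ the element $g=t^nbt^n$ maps $B\setminus O^-$ into $O^+$, and hence $g^{-1}$ maps $B\setminus O^+$ into $O^-$. Therefore $g^s(B\setminus V)\subset V$ for all $s\ne0$. Since $G=\langle L,g\rangle$, Lemma \ref{pp} applies with $W_i^\pm=B\setminus V$. \endproof

\proof[Proof of Theorem \ref{t2}.] Recall \cite{Gr} that the torsion elements of $H$ have bounded orders and that the centre of $H$ is finite. An element $g$ of infinite order is loxodromic, and $\langle g\rangle$ acts freely and properly discontinuously on $\partial H\setminus\{g^+,g^-\}$. The stabilizer $E(g)$ of $\{g^+,g^-\}$ is virtually cyclic. It contains the centralizer of $g$ and every element that maps one of the points $g^\pm$ into $\{g^+,g^-\}$.

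We also use a lemma of Koubi \cite{Ko} (see \cite[Lemma 3.3]{AN}). If no product of at most two elements of a finite symmetric set of isometries of a $\delta$-hyperbolic space is loxodromic, then some point is moved at most $100\delta$ by all of them. Applied to a Cayley graph of $H$, it gives:

\smallskip
(*) Up to conjugation, there are only finitely many $k$-tuples $(a_i)$ in $H$ such that all $a_i$ and all $a_ia_j^{\pm1}$, $i\ne j$, have finite order.
\smallskip

Clearly (a) implies (b), and (b) implies (c) because torsion is bounded. For $k\ge3$, (c) implies (a) by Theorem \ref{t1}. So let $H=\langle a,b\rangle$, where $c=bab^{-1}a^{-1}$ has infinite order. We deduce (a) in three steps.

{\em We may assume that $b$ has infinite order.} Let $\Omega$ be the set of all generating pairs $(x,y)$ with $yxy^{-1}x^{-1}=c$. It is permuted by $\alpha(x,y)=(xy^{-1},y)$, by $\beta(x,y)=(x,yx)$, and by the conjugation $\gamma$ by $c$, which commutes with $\alpha$ and $\beta$. One computes that $\alpha\beta\alpha(x,y)=(y^{-1},yxy^{-1})$, and that $(\alpha\beta\alpha)^2(x,y)$ is the conjugate of $(x^{-1},y^{-1})$ by $yx$. Hence $(\alpha\beta\alpha)^4=\gamma^{-1}$.

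Suppose that all entries of all pairs in $\Omega$ have finite order. Then $\alpha$ and $\beta$ have finite order. Two pairs in $\Omega$ can be conjugate only by an element of $E(c)$, so $\gamma$ has finitely many orbits by (*). They are infinite, since the centre is finite. Choose $\tau\colon\Omega\to\mathbb Z$ with $\tau(\gamma\omega)=\tau(\omega)+1$. Then
$$\chi(\sigma)=\sum_{\omega\in\Omega/\langle\gamma\rangle}\bigl(\tau(\sigma\omega)-\tau(\omega)\bigr)$$
is a homomorphism $\langle\alpha,\beta\rangle\to\mathbb Z$ with $\chi(\alpha)=\chi(\beta)=0$ and $\chi(\gamma)>0$, a contradiction. So some pair in $\Omega$ has an entry of infinite order. Exchanging its entries only inverts $c$.

{\em We may also assume that $p=ab^+$ and $q=b^-$ lie in different $\langle c\rangle$-orbits.} Since $a\notin E(b)$, the elements $b$ and $aba^{-1}$ have no common fixed point. Hence $p\ne q$, and $c=b\cdot ab^{-1}a^{-1}$ fixes neither $p$ nor $q$. For any small disjoint open neighbourhoods $O^+$ of $p$ and $O^-$ of $q$, the element $x_n=ab^n$ maps $\partial H\setminus O^-$ into $O^+$ when $n$ is large. Such an element has infinite order, and $x_n^\pm\in O^\pm$. Thus $x_n^+\to p$ and $x_n^-\to q$.

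The generating pair $(b,x_n)$ has commutator $c^{-1}$. We can use it in place of $(a,b)$ unless $c^sbx_n^+=x_n^-$ for some $s$. In that case $c^sb\in E(x_n)$, so also $c^sbx_n^-=x_n^+$. Suppose that this happens for all large $n$. Note that $bp=cp$ and $bq=q$. By proper discontinuity, one value of $s$ occurs for infinitely many $n$. In the limit $c^{s+1}p=q$ and $c^sq=p$. Hence $c^{2s+1}p=p$, which is impossible.

{\em Ping-pong.} We can now choose $O^\pm$ so that the sets $c^sO^+$, $c^sO^-$ ($s\in\mathbb Z$) are pairwise disjoint. Fix $x=x_n$ with $x(\partial H\setminus O^-)\subset O^+$, and let $y=bxb^{-1}=cx$. Put $O=O^+\cup O^-$, $C_\pm=\bigcup_{s>0}c^{\pm s}O$, and
$$U=O^+\cup C_-\cup x^{-1}(O^-\cup C_+),\qquad U'=C_+\cup x^{-1}C_- .$$
The last terms of these two unions are disjoint subsets of $O^-$, so $U\cap U'=\emptyset$. We have
\begin{align*}
xU'&\subset O^+\cup C_-, & x(O^+\cup C_-)&\subset O^+,\\
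U'&\subset O^-\cup C_+, & x^{-1}(O^-\cup C_+)&\subset O^-\cap U,\\
yU&\subset C_+, & yC_+&\subset C_+,\\
U&\subset O\cup C_-, & y^{-1}(O\cup C_-)&\subset O^-\cap U'.
\end{align*}
Hence $x^sU'\subset U$ and $y^sU\subset U'$ for all $s\ne0$. From $x^\pm\in O^\pm$ we get $x^\pm\in U$. Since $y$ maps $\partial H\setminus O^-$ into $cO^+$, we have $y^+\in cO^+$ and $y^-\in O^-$, whence $y^\pm\in U'$. So $V=U\cap b^{-1}U'$ is a neighbourhood of $\{x^+,x^-\}$. Lemma \ref{pp}, with $g=x$, $a_1=b$, $W_1^+=U'$ and $W_1^-=b^{-1}U$, gives (a).

Finally, let $H$ be $k$-generated. If it is torsion-free, (c) is obvious. Suppose that $k\ge3$ and (c) fails. By (*), there are only finitely many conjugacy classes of epimorphisms $\pi\colon F_k\to H$. The stabilizer $\Gamma$ of one of them has finite index in $\Aut(F_k)$. Sending $\varphi\in\Gamma$ to an element that conjugates $\pi$ to $\pi\varphi$ defines a homomorphism $\Gamma\to H/Z(H)$. It is onto, because $\Gamma$ contains the inner automorphisms. For $k\ge4$ the group $\Aut(F_k)$ has property (T) \cite{KNO,KKN,Ni}. Hence so do $\Gamma$, $H/Z(H)$ and $H$. \endproof

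Theorem \ref{t3} requires three lemmas. Let $F=F(x_1,\dots,x_m)$, let $T$ be its Cayley tree, and let $\|g\|$ be the translation length of $g\in F$ in $T$. Our graphs are finite, with edges labelled by the letters $x_j$; see \cite{St} for foldings and for the Stallings graph of a subgroup. The {\em rose} is the Stallings graph of $F$. An {\em arc} is a simple (possibly closed) path whose interior vertices have degree 2. The {\em nodes} of a based graph are its base point and its vertices of degree at least 3. If a connected graph of rank at most $m$ has no vertices of degree 1, except perhaps the base point, then its nodes cut it into at most $3m$ arcs. We shall often use this well-known fact:

\smallskip
(A) If $g,g'\in F$ are not proper powers and their axes share a segment of length $\|g\|+\|g'\|$, then $g'=g^{\pm1}$.
\smallskip

Part (b) of the first lemma is a uniform variant of the existence of primitivity-blocking words; compare \cite{KOOS}.

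\begin{lemma}\label{per}
Let $u$ be a nonempty cyclically reduced word that is not a proper power.

(a) Suppose that a graph with $E$ edges is an edge-disjoint union of $a$ arcs and has a path labelled by $u^n$, where $n>2E/|u|+2a+2$. Then it has a closed path labelled by a positive power of $u$.

(b) Suppose that $u$ lies in no proper free factor of $F$. If reduced words $y_1,\dots,y_m$ form a basis of $F$ and $y_1$ is cyclically reduced, then no $y_j$ contains $u^{12m+3}$.
\end{lemma}

\proof (a) Let $v$ be the lexicographically least cyclic shift of $u$. It is a Lyndon word, so no nonempty proper prefix of $v$ is a suffix of $v$. Take a path labelled by $v^{n-1}$ and mark the first oriented edge of each of the last $n-2$ copies of $v$. If two marked edges start at distance $d$, $0<d<|u|$, along the same oriented arc, then the segment between their initial vertices reads both a prefix and a suffix of $v$. This is impossible, so there are at most $2E/|u|+2a<n-2$ distinct marked edges. Thus some edge is marked twice, which gives the closed path.

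(b) Assume the contrary. Fold the wedge of $m$ loops labelled by $y_1,\dots,y_m$ to the rose, one pair of edges at a time. The labels identify the fundamental group of each intermediate graph with $F$. No vertex of degree 1 appears, because the $y_j$ are reduced and $y_1$ is cyclically reduced. Some intermediate graph has exactly $3m|u|$ edges, and so it has an arc $e$ of length at least $|u|$. By (a), this graph has a closed path labelled by a positive power of $u$. Take a shortest one.

This path cannot traverse $e$ in both directions, since $u$ is not conjugate to $u^{-1}$. Two traversals in the same direction would begin with the same cyclic shift of $u$. They would then be a multiple of $|u|$ apart, and we would get a shorter closed path. So the path misses $e$ or traverses it once. In both cases its label lies in a proper free factor. Then so does $u$, a contradiction. \endproof

Let $S$ consist of the words $x_i$ and $x_ix_j$, $i<j$. Their total length is $m^2$.

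\begin{lemma}\label{base}
For every $\varphi\in\Aut(F)$ there is a vertex $o=o_\varphi$ on the axis of $\varphi(x_1)$ such that $\Lambda=\Lambda_\varphi=\sum_jd(o,\varphi(x_j)o)$ has the following properties.

(a) $\Lambda\le2m\max_{s\in S}\|\varphi(s)\|$.

(b) If $w,w',w''\in F$ and $w\in[w',w'']$, then $\varphi(w)o$ is within distance $\Lambda$ of $[\varphi(w')o,\varphi(w'')o]$. If $w$ lies on the axis of $g$, then $\varphi(w)o$ is within distance $\Lambda$ of the axis of $\varphi(g)$.
\end{lemma}

\proof Put $L=\max_{s\in S}\|\varphi(s)\|$ and $y_j=\varphi(x_j)$. The points moved at most $L$ by $y_j$ form the $\frac12(L-\|y_j\|)$-neighbourhood of its axis. If the axes of $y_i$ and $y_j$ are at distance $d>0$, then $\|y_i\|+\|y_j\|+2d=\|y_iy_j\|\le L$. So these neighbourhoods meet pairwise and, being subtrees, have a common point. It is within $L/2$ of a vertex $o$ of the axis of $y_1$. Each $y_j$ moves $o$ at most $2L$, which gives (a).

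The first assertion of (b) is the bounded cancellation lemma, with the volume $\Lambda$ as the constant \cite[Lemma 3.1]{GJLL}. The second follows on taking $w'=g^{-1}w$ and $w''=gw$. \endproof

\begin{lemma}\label{words}
Put $C=5m^3$. There are positive words $v_1,v_2,\dots$ of increasing lengths $l_1,l_2,\dots\ge C$, none of them a proper power, such that:

(a) $l_i\Lambda_\varphi/C\le\|\varphi(v_i)\|\le l_i\Lambda_\varphi$ for all $\varphi\in\Aut(F)$;

(b) no $v_i$ lies in a proper free factor, and no automorphism takes $v_i$ to $v_j^{\pm1}$ with $j\ne i$;

(c) a subgroup $K\ne F$ of rank at most $m$ contains a conjugate of a nontrivial power of $v_i$ for at most $6m$ values of $i$.
\end{lemma}

\proof Consider a vertex of a connected folded graph that is not a covering of the rose. Some positive word cannot be read from this vertex. Otherwise every letter would act injectively, hence bijectively, on the finite set of ends of positive paths from it, and the graph would be a covering. By extending a word repeatedly, we get a positive word that cannot be read anywhere in a given finite family of such graphs.

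Put $l_0=16$. Given $l_{i-1}$, let $f_i$ be such a word for the family of all these graphs with at most $6ml_{i-1}$ edges. Take a large prime $l_i>Cl_{i-1}$, and put $t=\lceil l_i/(2m^2)\rceil$. Let $v_i$ be a positive word of length $l_i$ that contains $f_i$ and all the words $s^t$, $s\in S$. It is not a proper power, since its length is prime and it involves all the letters.

(a) The upper bound is clear. By Lemma \ref{base}(b), the function $w\mapsto d(o,\varphi(w)o)$ is additive up to $2\Lambda$ on a product of two positive words. Apply this to the powers of a cyclic shift $s^tv'$ of $v_i$, where $s\in S$ maximizes $\|\varphi(s)\|$. Since $l_i\ge16C$, we obtain
$$\|\varphi(v_i)\|\ge t\|\varphi(s)\|-4\Lambda\ge\frac{l_i\Lambda}{4m^3}-4\Lambda\ge\frac{l_i\Lambda}C .$$

(b) If $\varphi(v_i)\in\langle x_1,\dots,x_{m-1}\rangle$, then following $\varphi$ by $x_m\mapsto x_mx_1^n$ makes $\Lambda$ arbitrarily large and does not change $\varphi(v_i)$, contrary to (a). For $j<i$, (a) gives $\|\varphi(v_i)\|\ge l_i/C>l_j$.

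(c) By the Schreier formula $K$ has infinite index, so its Stallings graph is not a covering. For each $i$ in question, this graph has a closed path labelled by a power of $v_i$. The path reads $f_i$, so its image has more than $6ml_{i-1}$ edges. Hence it traverses one of the at most $3m$ arcs between nodes that is longer than $2l_{i-1}$. If the same arc were obtained for $i<j<j'$, it would be longer than $2l_j$. Then $v_i$ would be conjugate to $v_j^{\pm1}$ by (A), contrary to (b). So each arc is obtained at most twice. \endproof

\proof[Proof of Theorem \ref{t3}.] Recall that $C'(\lambda)$ requires every common prefix of distinct words $\rho,\rho'\in R$ to be shorter than $\lambda\min(|\rho|,|\rho'|)$. We may assume that $\lambda\le\frac1{12(12m+1)}$. Fix an integer $q\ge2C(12m+2)/\lambda$, put $l=l_q$, and let
$$r=v_1^{N/l_1}v_2^{N/l_2}\cdots v_q^{N/l_q}.$$
Here $N$ is a multiple of $l_1\cdots l_q$ that is sufficiently large in terms of $m$ and $l$. No requirement on $N$ below depends on an automorphism or on a graph.

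From now on, the subscripts of $v_i$ and $l_i$ are read modulo $q$. For $i\in\mathbb Z$ define $r_i$ by $r_0=1$ and $r_i=r_{i-1}v_i^{N/l_i}$, and put $w_i=r_{i-1}v_ir_{i-1}^{-1}$. Then $r_{i+q}=rr_i$ and $w_{i+q}=rw_ir^{-1}$.

\smallskip
{\em Step 1: blocks.} Fix $\varphi\in\Aut(F)$, with $o$ and $\Lambda$ as in Lemma \ref{base}. Let $z_i=\varphi(r_i)o$, and let $\bar z_i$ be its projection to the axis of $\varphi(r)$. We call $I_i=[\bar z_{i-1},\bar z_i]$ the $i$-th {\em $\varphi$-block}.

We have $z_i=\varphi(w_i)^{N/l_i}z_{i-1}$ and $N\Lambda/C\le d(z_{i-1},z_i)\le N\Lambda$. By Lemma \ref{base}(b), $d(z_i,\bar z_i)\le\Lambda$. Therefore
\begin{equation}\label{e1}
N\Lambda/(2C)\le|I_i|\le N\Lambda ,
\end{equation}
and $I_i\subset[z_{i-1},z_i]$. The same lemma shows that $\bar z_i$ is within $\Lambda$ of $[\bar z_{i-1},\bar z_{i+1}]$, so it lies in this segment by (\ref{e1}). Thus the blocks tile the axis of $\varphi(r)$ in their natural order, and $\varphi(r)I_i=I_{i+q}$. By the choice of $q$,
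\begin{equation}\label{e2}
(12m+2)N\Lambda\le\lambda\|\varphi(r)\| .
\end{equation}
Finally, $z_{i-1}$ and $z_i$ are within $\Lambda$ of the axis of $\varphi(w_i)$. So $I_i$ lies on that axis, except for at most $\Lambda$ edges at each end. Along this common part, $\varphi(w_i)$ and $\varphi(r)$ translate in the same direction.

\smallskip
{\em Step 2: small cancellation.} Put $M=6m+1$. Suppose that $\Lambda_\varphi\le\Lambda_\psi$ and that the axis of $\psi(r)$ contains $M$ consecutive $\varphi$-blocks. We claim that $\psi^{-1}\varphi$ is conjugation by a power of $r$.

We first bound $\Lambda_\psi$. In one of these blocks $I_i$, choose a segment $J$ on the axis of $\varphi(w_i)$ of length $\min(\Lambda_\psi,\lfloor N\Lambda_\varphi/(3C)\rfloor)$. It is covered by two $\psi$-blocks. The $j$-th $\psi$-block lies in $[z,g^{N/l_j}z]$, where $g=\psi(w_j)$ and $z=\psi(r_{j-1})o_\psi$. Since $\|g\|\ge\Lambda_\psi$, the part of $J$ in this block is covered by two segments of the form $[g^tz,g^{t+1}z]$. Each of these is a translate of $[o_\psi,\psi(v_j)o_\psi]$.

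Hence $J$ is covered by $4l$ translates of the segments $[o_\psi,\psi(x_s)o_\psi]$, $1\le s\le m$. The labels of these segments form a basis of $F$ whose first word is cyclically reduced. By Lemmas \ref{per}(b) and \ref{words}, each translate shares fewer than $(12m+3)l\Lambda_\varphi$ edges with $J$. So $|J|\le4(12m+3)l^2\Lambda_\varphi$. Since $N$ is large, this forces $|J|=\Lambda_\psi$, and
\begin{equation}\label{e3}
\Lambda_\psi\le4(12m+3)l^2\Lambda_\varphi .
\end{equation}

By (\ref{e1}), each of our $M$ blocks $I_i$ shares a segment of length at least $N\Lambda_\varphi/(4C)$ with some $\psi$-block, say with number $j(i)$. Then the axes of $\varphi(w_i)$ and $\psi(w_{j(i)})$ share a segment of length at least $N\Lambda_\varphi/(4C)-2\Lambda_\varphi-2\Lambda_\psi$. By (\ref{e3}) and the choice of $N$, this exceeds $l(\Lambda_\varphi+\Lambda_\psi)$. So (A) gives
$$\varphi(w_i)=\psi(w_{j(i)})^{\pm1},$$
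and $j(i)\equiv i\pmod q$ by Lemma \ref{words}(b).

The $M$ blocks meet at most $2CM+2$ $\psi$-blocks, and $q>2CM+M+2$. Hence $j(i)=i+dq$, where $d$ does not depend on $i$. In particular, $\varphi(r)$ and $\psi(r)$ translate in the same direction along these blocks, so all the exponents above are $+1$. Thus the automorphism $w\mapsto r^{-d}\,\psi^{-1}\varphi(w)\,r^d$ fixes $6m+1$ consecutive elements $w_i$. By the theorem of Bestvina and Handel \cite{BH}, the fixed subgroup of an automorphism of $F$ has rank at most $m$. By Lemma \ref{words}(c), this subgroup is $F$. The claim is proved.

Now let $\rho=\varphi(r)^{\pm1}$ and $\rho'=\psi(r)^{\pm1}$ belong to $R$, with $\Lambda_\varphi\le\Lambda_\psi$. A common prefix of these words labels a common segment of their axes. If its length is at least $\lambda\min(|\rho|,|\rho'|)$, then it contains $M$ consecutive $\varphi$-blocks, by (\ref{e1}) and (\ref{e2}). The claim gives $\rho'=\rho^{\pm1}$, and $\rho'=\rho$ because the first letters agree. This proves $C'(\lambda)$. Applying the claim to the identity and to conjugation by a root of $r$, we also see that $r$ is not a proper power.

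\smallskip
{\em Step 3: reading a relator in a graph.} Let $\Gamma$ be the Stallings graph of a subgroup $K\ne F$ of rank at most $m$. Let $p$ be a path in $\Gamma$ labelled by a subword of $\rho=\varphi(r)^{\pm1}\in R$, and write $\Lambda=\Lambda_\varphi$. We identify $p$ with a segment of the axis of $\rho$. The blocks contained in $p$ have distinct numbers modulo $q$. We claim that at most $12m$ of them visit a node of $\Gamma$.

Put $D=(2l+1)\Lambda$. There are at most $6m$ oriented arcs between nodes. Let $\Delta$ be the subgraph formed by the first $D$ edges of each of them (by the whole arc, if it is shorter). It has at most $6mD$ edges and is an edge-disjoint union of at most $6m$ arcs.

Suppose that $I_i$ visits a node. Follow $I_i$ from there towards its farther end, and stop $\Lambda$ edges before that end. This path has length at least $N\Lambda/(4C)-\Lambda$. After its first $\Lambda$ edges, it reads a subword of a power of a cyclically reduced conjugate $u$ of $\varphi(v_i)^{\pm1}$. Here $\Lambda\le|u|\le l\Lambda$. There are two cases.

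If the path stays in $\Delta$, then Lemma \ref{per}(a) applies, because $N$ is large. So $\varphi^{-1}(K)$ contains a conjugate of a nontrivial power of $v_i$. By Lemma \ref{words}(c), this case occurs for at most $6m$ blocks.

Otherwise the path traverses the first $D$ edges of some oriented arc, and the last $2l\Lambda$ of these edges read a subword of a power of $u$. By (A) and Lemma \ref{words}(b), the oriented arc then determines $i$ modulo $q$. So this case also occurs for at most $6m$ blocks.

\smallskip
{\em Step 4: generating tuples.} We use the graph surgery of Arzhantseva and Olshanskii \cite{AO}; compare \cite{KS}. Let $(g_1,\dots,g_m)$ generate $G$. Choose preimages $y_j\in F$ of the $g_j$ so that the Stallings graph $\Gamma$ of $K=\langle y_1,\dots,y_m\rangle$ has as few edges as possible. We show that $K=F$.

Otherwise some letter $x$ is not in $K$, but it equals a reduced word $w\in K$ in $G$. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, the reduced form of $wx^{-1}$ contains a prefix of some $\rho\in R$ of length greater than $(1-3\lambda)|\rho|$. Hence $\Gamma$ has a path $p$ with label $\rho_1$, where $\rho=\rho_1\rho_2$ and $0<|\rho_2|\le4\lambda|\rho|$.

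Remove from $p$ the incomplete blocks at its two ends and the blocks that visit nodes. By Step 3 and (\ref{e2}), at most $12m+1$ subpaths remain, of total length at least $(1-5\lambda)|\rho|>|\rho|/2$. So $p$ has a subpath $p_1$ of length greater than $6\lambda|\rho|$ in the interior of an arc.

The cyclic shifts of $\rho$ and of $\rho^{-1}$ are pairwise distinct. So by $C'(\lambda)$, any other passage of $p$ along edges of $p_1$ is shorter than $\lambda|\rho|$. Since $p$ is reduced, such a passage is an initial or a terminal part of $p$, and it covers an end segment of $p_1$. Therefore $p_1$ has a subpath $p_2$ of length greater than $4\lambda|\rho|$ whose edges occur in $p$ exactly once.

Attach to $\Gamma$ a new arc $p'$, labelled by $\rho_2$, from the end of $p$ to its beginning. Then delete the interior of $p_2$. The resulting graph $\Gamma'$ has fewer edges than $\Gamma$. The complex obtained from $\Gamma\cup p'$ by attaching a disc along $pp'$ collapses onto each of $\Gamma$ and $\Gamma'$. This gives an isomorphism $\pi_1\Gamma\to\pi_1\Gamma'$ that commutes with the maps to $G$. It takes the $y_j$ to generators of $\pi_1\Gamma'$ whose labels are again preimages of the $g_j$. The Stallings graph of the subgroup generated by these labels is obtained from $\Gamma'$ by folding and pruning. This contradicts the minimality of $\Gamma$.

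Thus $K=F$, and $(y_1,\dots,y_m)$ is a basis of $F$. It follows that $r(g_1,\dots,g_m)=1$. So every generating $m$-tuple gives girth at most $|r|$, and $G$ is not $m$-free-like.

No relator is a proper power, so $G$ is torsion-free \cite[Theorem V.10.1]{LS}. The numbers $\Lambda_\varphi$ are unbounded, so $R$ is infinite by (\ref{e2}), and $G$ is not finitely presented by Greendlinger's lemma. Gruber and Sisto \cite{GS} proved that infinitely presented $C'(1/6)$ groups are acylindrically hyperbolic. By Theorem \ref{t1}, $G$ is $k$-free-like for all $k\ge m+1$. The same theorem shows that $G$ cannot be generated by fewer than $m$ elements, since it would then be $m$-free-like. \endproof

\proof[Proof of Theorem \ref{t4}.] Let $D_1\supset D_2\supset\cdots$ be the Zassenhaus $p$-filtration of $F=F(a,b)$. Give the elements of $D_d\setminus D_{d+1}$ the weight $(2/3)^d$. We use three known facts.

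(i) If the total weight of $R$ is less than $1/3$, then $\langle a,b\mid R\rangle$ is a Golod--Shafarevich group. Its pro-$p$ completion is infinite. By a theorem of Ershov and Jaikin-Zapirain \cite[Appendix A]{Er} it is uniformly non-amenable, so the Cheeger constants of all its finite generating sets have a positive lower bound.

(ii) A finitely generated residually-$p$ torsion group $Q$ is finite if a nontrivial word in $k$ variables vanishes on $g_1Q_0\times\dots\times g_kQ_0$ for some elements $g_j$ and some subgroup $Q_0$ of finite index. Indeed, its Zassenhaus Lie algebra then satisfies a polynomial identity by Wilson and Zelmanov \cite{WZ}, and Zelmanov \cite{Ze} proved that this forces $Q$ to be finite.

(iii) For all $k$ and $n$, some nontrivial word $w_{k,n}\in F_k$ vanishes on every $k$-tuple, in any group, that satisfies a nontrivial relation of length at most $n$. It is constructed in the proof of the almost identity criterion in \cite{OS}.

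Let $R_0$ consist of one power $f^{p^e}$ of each nontrivial $f\in F$, with $e=e(f)$ so large that the total weight is less than $1/6$. Enumerate the pairs $(k,n)$ with $k\ge2$. At step $i$ we enlarge $R_{i-1}$ to $R_i$, adding weight less than $2^{-i}/6$, as follows.

Let $(k,n)$ be the $i$-th pair. By (i), the image $Q$ of $\langle a,b\mid R_{i-1}\rangle$ in its pro-$p$ completion is infinite. By (ii), there are $u_1\in aD_2$, $u_2\in bD_2$ and $u_3,\dots,u_k\in D_2$ with $w_{k,n}(u_1,\dots,u_k)\ne1$ in $Q$. This element stays nontrivial in $P_i=F/\langle\!\langle R_{i-1}\rangle\!\rangle D_d$ if $d$ is large. Take such a $d$, larger than at all previous steps, with $2(2/3)^d<2^{-i}/6$. The elements $u_1,u_2$ generate the finite $p$-group $F/D_d$, because they generate it modulo its Frattini subgroup. So there are $f_1,f_2\in\langle u_1,u_2\rangle$ with $af_1,bf_2\in D_d$. Add these two words to $R_{i-1}$, omitting trivial ones.

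The group $G=\langle a,b\mid\bigcup_iR_i\rangle$ is a $p$-group, and (i) bounds its Cheeger constants from below. The tuple $(u_1,\dots,u_k)$ chosen at step $i$ generates $G$. Since $G$ maps onto $P_i$, this tuple gives girth greater than $n$ by (iii). \endproof

\begin{remark}\label{r1}\rm
For $n\ge2$ the group $\langle a,b\mid[a,b]^n\rangle$ is non-elementary hyperbolic. By Pride \cite{Pr}, all its generating pairs are Nielsen equivalent to $(a,b)$, so their commutators have order $n$. Hence it is not $2$-free-like. For $m\ge3$, the proof of Theorem \ref{t2} shows what an $m$-generated non-elementary hyperbolic group $H$ that is not $m$-free-like would have to satisfy. It would have finitely many conjugacy classes of generating $m$-tuples, and $H/Z(H)$ would be a quotient of a finite index subgroup of $\Aut(F_m)$.
\end{remark}

\begin{remark}\label{r2}\rm
We have not used the torsion-free case $k=m$ of \cite[Theorem 2]{OS}. Its proof in the arXiv version works with the tuples $(a_1,a_2a_1^n,\dots)$. Conjugating the first entry by the second gives $a_2a_1a_2^{-1}$ for every $n$. So these tuples can have unbounded girth only if $a_1$ and $a_2a_1a_2^{-1}$ freely generate a free group, which is not checked there. Theorem \ref{t2} supplies a proof of that case.
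\end{remark}

\end{document}
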